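\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\scr}{\mathcal}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\numberwithin{equation}{section}

\title[The LCS product in coordinates]{The product of locally conformal symplectic manifolds in coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Chantraine and Sackel equipped a covering space $M_1\boxplus M_2$ of the product of two locally conformal symplectic (LCS) manifolds with an $\R^+$-torsor of LCS structures, and determined how deck transformations, graphs and isotopies interact with it. We give a short proof of their theorem. A primitive $s$ of the difference of the Lee forms identifies the covering with a subset of $M_1\times M_2\times\R$. Every map in the theorem then has an explicit formula, and its properties follow by substituting that formula into $\omega_1-e^{-s-c}\omega_2$. We use only covering spaces and Cartan's formula for ordinary differential forms.
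\end{abstract}

\maketitle

\section{Introduction.}
\label{sec:introduction}

A locally conformal symplectic (LCS) manifold carries local symplectic forms which agree on overlaps up to positive constants. This note gives a simpler proof of the main theorem of Chantraine and Sackel \cite{CS} on products of such manifolds. We state it with their definitions, which use flat line bundles, and translate these into ordinary forms in Section \ref{sec:gauge}.

\begin{dfn}\label{dfn:LCS}
An \textbf{LCS manifold} $\scr{M}=(M,E,\nabla,\omega)$ is a manifold $M$ with a flat oriented line bundle $(E,\nabla)$ and a non-degenerate form $\omega\in\Omega^2(M;E)$ satisfying $d_\nabla\omega=0$. Its \textbf{Lee class} $\mathfrak{l}\in H^1(M;\R)$ is the logarithm of the holonomy of $\nabla$.

A smooth map $\phi\colon M_1\to M_2$ is an \textbf{LCS map} if it is covered by a fibrewise isomorphism $E_1\to E_2$ which preserves the orientations and connections and pulls $\omega_2$ back to $\omega_1$. If $\phi$ is also a diffeomorphism, it is an \textbf{LCS symplectomorphism}.
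\end{dfn}

\begin{dfn}
A vector field $X$ on $M$ is an \textbf{LCS vector field} with \textbf{expansion coefficient} $\mu\in\R$ if $d_\nabla\iota_X\omega=\mu\omega$. An isotopy is \textbf{LCS-Hamiltonian} if its generator $X_t$ satisfies $\iota_{X_t}\omega=-\nabla H_t$ for a family of sections $H_t$ of $E$.
\end{dfn}

The forms $\omega_1$ and $\omega_2$ take values in different flat bundles, so their difference has no meaning on $M_1\times M_2$. One therefore passes to the following covering, which is that of \cite[Theorem 1.5]{CS}.

\begin{thm}\label{thm:smooth}
Given connected manifolds $M_i$ and classes $\mathfrak{l}_i\in H^1(M_i;\R)$, $i=1,2$, there is a connected regular covering
$$r=(r_1,r_2)\colon M_1\boxplus M_2\to M_1\times M_2,$$
unique up to isomorphism, with the following properties.
\begin{enumerate}
\item We have $r_1^*\mathfrak{l}_1=r_2^*\mathfrak{l}_2$, and every connected covering on which the two classes agree factors through $r$.
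\item The graph of a smooth map $\phi\colon M_1\to M_2$ has a lift $\Gamma(\phi)\colon M_1\to M_1\boxplus M_2$ exactly when $\phi^*\mathfrak{l}_2=\mathfrak{l}_1$. The lift is an embedding, and is unique up to deck transformations.
\item Let both factors be $(M,\mathfrak{l})$, and fix a lift $\Gamma(\Id)$; the pair $(r,\Gamma(\Id))$ is unique up to unique isomorphism. For an isotopy $\phi_t$ of $M$, a unique isotopy $\psi_t$ of $M\boxplus M$ lifts $\Id\times\phi_t$. Put $\Gamma(\phi_t):=\psi_t\circ\Gamma(\Id)$. The intersections of $\Gamma(\phi_1)$ with $\Gamma(\Id)$ correspond bijectively to the fixed points of $\phi_1$ whose trajectory pairs to zero with $\mathfrak{l}$, and the transverse ones correspond to the non-degenerate ones.
\end{enumerate}
\end{thm}

The main result is \cite[Theorem 1.6]{CS}.

\begin{thm}[Chantraine--Sackel]\label{thm:main}
Let $\scr{M}_i=(M_i,E_i,\nabla_i,\omega_i)$, $i=1,2$, be connected LCS manifolds, and form $M_1\boxplus M_2$ using their Lee classes $\mathfrak{l}_i$.
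\begin{enumerate}
\item The manifold $M_1\boxplus M_2$ carries a natural $\R^+$-torsor $\Xi$ of LCS structures, all with values in $r_1^*(E_1,\nabla_1)$.
\item The deck group of $r$ has an injective homomorphism $\rho$ to $\R$ such that each deck transformation $g$ is an LCS symplectomorphism from $\Omega$ to $e^{\rho(g)}\cdot\Omega$, for all $\Omega\in\Xi$.
\item Every member of $\Xi$ has Lee class $r_1^*\mathfrak{l}_1=r_2^*\mathfrak{l}_2$.
\item Let $\Gamma(\phi)$ lift the graph of a smooth map $\phi\colon M_1\to M_2$. Then $\phi$ is an LCS map exactly when $\Gamma(\phi)$ is isotropic for some member of $\Xi$. That member is unique, and is written $\Omega_{\Gamma(\phi)}$.
\item Let $\scr{M}_1=\scr{M}_2=\scr{M}$, and let $\phi_t$ be an isotopy through LCS symplectomorphisms of $\scr{M}$. Then $\psi_t$ is an LCS symplectomorphism from $\Omega_{\Gamma(\Id)}$ to $\Omega_{\Gamma(\phi_t)}$. When $\phi_t$ is generated by LCS vector fields $X_t$ with expansion coefficients $\mu_t$,
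$$\Omega_{\Gamma(\phi_t)}=e^{\int_0^t\mu_\tau\,d\tau}\cdot\Omega_{\Gamma(\Id)}.$$
\item For an LCS-Hamiltonian isotopy $\phi_t$ of $\scr{M}$ we have $\Omega_{\Gamma(\phi_t)}=\Omega_{\Gamma(\Id)}$, and $\psi_t$ is LCS-Hamiltonian for this structure.
\end{enumerate}
\end{thm}

The proof in \cite{CS} builds the covering from covers of the two factors and a fibre product of their deck groups, and obtains $\Xi$ from the classification of flat line bundles. It then develops pullbacks of torsors of bundle isomorphisms, lifts of flows by parallel transport, and a functoriality theorem for $\boxplus$ (Propositions 2.4 and 4.2 and Theorem 5.2 there). Items (5) and (6) are deduced from these.

We replace these steps by one observation. A primitive $s$ of the difference of the Lee forms separates the points in each fibre of $r$, so points of $M_1\boxplus M_2$ are triples $(x,y,s)$. Deck transformations translate $s$, which gives (2). On an isotropic graph, $s$ is the conformal factor up to a constant, which gives (4). An isotopy displaces $s$ by an amount which cancels the non-constant part of its conformal factor, so (5) follows from (4).

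Several ingredients come from earlier work. The covering and the LCS structures are those of \cite{CS}, and Section 3.2 of that paper already writes twisted sums of forms using a primitive of the difference of the Lee forms. An extra real coordinate recording conformal factors is standard for contact products (see \cite{Sandon}) and for products of Jacobi manifolds \cite{ILMM,Zapata}, where maps are likewise characterized by their graphs. The function $A_t$ below is the winding of Allais and Arnaud \cite{AA}, and its relation \eqref{eq:flow} to the conformal factor is known; compare \cite[Lemma 1]{AA}. Bertelson, Chakravarthy and Sandon \cite{BCS} gave a simpler description of the graph of a divergence-free, and in particular of a Hamiltonian, LCS diffeomorphism, and we claim no priority for the description of such graphs. The contribution here is the short derivation of the whole theorem. No result of these papers is assumed.

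\textbf{Manifolds are connected, LCS manifolds have positive dimension, and isotopies are smooth and start at the identity.} Positive dimension is tacit in \cite{CS}: if $M_1$ is a point, its graph is isotropic for every member of $\Xi$, and the uniqueness in (4) fails.

\section{Flat line bundles and gauges}
\label{sec:gauge}

We recall the classical description of LCS manifolds by ordinary forms (see \cite{Vaisman}), deriving it in order to fix signs.

A \textbf{gauge} is a positive section $\sigma$ of the oriented line bundle $E$. Write $\nabla\sigma=\eta\otimes\sigma$. By flatness the \textbf{Lee form} $\eta$ is closed, and it represents $\mathfrak{l}$. (Reversing the convention for holonomy changes the sign of all Lee classes and affects none of the statements.) Identifying $\nu\otimes\sigma$ with $\nu$ turns $E$-valued forms into ordinary forms, and turns $d_\nabla$ into
$$d_\eta:=d+\eta\wedge{}.$$

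Given gauges on $\scr{M}_1$ and $\scr{M}_2$, an orientation-preserving fibrewise isomorphism over $\phi\colon M_1\to M_2$ has the form $\sigma_1\mapsto e^h\,\sigma_2\circ\phi$ for a function $h$ on $M_1$. It pulls a form $\nu$ back to $e^{-h}\phi^*\nu$. It preserves the connections when $\nabla_1(e^{-h}\sigma_1)=e^{-h}\phi^*\eta_2\otimes\sigma_1$, that is, when $\eta_1-dh=\phi^*\eta_2$. Hence $\phi$ is an LCS map if and only if some function $h$, its \textbf{conformal factor}, satisfies
\begin{equation}\label{eq:map}
\phi^*\omega_2=e^h\omega_1,\qquad dh=\eta_1-\phi^*\eta_2.
\end{equation}

\section{The twisted product}
\label{sec:twisted}

Let $\eta_i$ be a closed $1$-form representing $\mathfrak{l}_i$. Forms and functions on $M_i$ keep their names when pulled back to $M_1\times M_2$ or to a covering of it. If both factors are $M$, then $\nu_1$ and $\nu_2$ denote the two pullbacks of a form $\nu$ on $M$.

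The loops on which $\eta_1-\eta_2$ integrates to zero form a normal subgroup $K$ of $\pi_1(M_1\times M_2)$. Define
$$r\colon N=M_1\boxplus M_2\to M_1\times M_2$$
to be the connected covering associated with $K$. By covering space theory \cite[Section 1.3]{Hatcher}, a map from a connected manifold lifts to $N$ exactly when it sends the fundamental group into $K$, and any two lifts differ by a unique deck transformation. A closed $1$-form is exact if and only if its periods vanish. So the criterion reads:
\begin{equation}\label{eq:lift}
z\colon Z\to M_1\times M_2\text{ lifts to }N\iff z^*(\eta_1-\eta_2)\text{ is exact.}
\end{equation}

\begin{lemma}\label{lem:s}
There is a function $s\colon N\to\R$, unique up to a constant, with
$$ds=\eta_1-\eta_2.$$
The map $(r,s)\colon N\to M_1\times M_2\times\R$ is injective.
\end{lemma}

\begin{proof}
Existence is \eqref{eq:lift} for $z=r$, and uniqueness holds because $N$ is connected. If $p$ and $q$ have the same image under $(r,s)$, a path from $p$ to $q$ projects to a loop of period $s(q)-s(p)=0$. This loop lies in $K$, so its lifts are closed and $p=q$.
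\end{proof}

From now on we write points of $N$ as triples $(x,y,s)$.

\begin{proof}[Proof of Theorem \ref{thm:smooth}]
For (1), apply \eqref{eq:lift} to covering maps; this minimality also determines $r$ up to isomorphism. For (2), apply it to the graph $x\mapsto(x,\phi(x))$. A lift is an embedding because $r_1$ is a left inverse for it.

In (3), the pair $(r,\Gamma(\Id))$ is unique because two lifts of the diagonal differ by a unique deck transformation. Since $d(s\circ\Gamma(\Id))=\eta-\eta=0$, we may normalize $s$ to vanish on $\Gamma(\Id)$. Let $X_t$ generate $\phi_t$, and let $Y_t$ be the lift to $N$ of the vector field $(0,X_t)$. By path lifting, $Y_t$ integrates to an isotopy $\psi_t$, which is the only one lifting $\Id\times\phi_t$. Set
$$A_t(y):=\int_0^t\eta(X_\tau)(\phi_\tau(y))\,d\tau.$$
Integrating $ds=\eta_1-\eta_2$ along the trajectories of $Y_t$ gives
\begin{equation}\label{eq:psi}
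\begin{aligned}
\psi_t(x,y,s)&=(x,\phi_t(y),s-A_t(y)),\\
\Gamma(\phi_t)(x)&=(x,\phi_t(x),-A_t(x)).
\end{aligned}
\end{equation}
Thus $\Gamma(\phi_1)(x)$ lies on $\Gamma(\Id)$ exactly when $\phi_1(x)=x$ and $A_1(x)=0$. For a fixed point, $A_1(x)$ is the pairing of $\mathfrak{l}$ with its trajectory. As $r$ is a local diffeomorphism, the intersection is transverse exactly when $1$ is not an eigenvalue of $d_x\phi_1$.
\end{proof}

\section{Products of LCS manifolds}
\label{sec:product}

Choose gauges $\sigma_i$ on $\scr{M}_i$, with Lee forms $\eta_i$, and take $s$ from Lemma \ref{lem:s}. The Leibniz rule gives, for every form $\nu$ on $N$,
\begin{equation}\label{eq:leibniz}
d_{\eta_1}(e^{-s}\nu)=e^{-s}d_{\eta_2}\nu.
\end{equation}

\begin{dfn}
For $c\in\R$, let
$$\Omega_c:=\omega_1-e^{-s-c}\omega_2,$$
viewed as an $r_1^*E_1$-valued form by means of $\sigma_1$. Let $\Xi:=\{\Omega_c\mid c\in\R\}$, with the action $e^a\cdot\Omega_c:=\Omega_{c+a}$.
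\end{dfn}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\leavevmode

\noindent (1) and (3). By \eqref{eq:leibniz}, $d_{\eta_1}\Omega_c=0$. On $TN=r_1^*TM_1\oplus r_2^*TM_2$ the form $\Omega_c$ is block diagonal with non-degenerate blocks. It is therefore an LCS structure with Lee form $\eta_1$, whose class is $r_1^*\mathfrak{l}_1=r_2^*\mathfrak{l}_2$. The forms $\Omega_c$ are pairwise distinct, so $\Xi$ is a torsor.

This torsor depends on no choices. Adding a constant to $s$ only shifts the index $c$. Replacing $\sigma_i$ by $e^{a_i}\sigma_i$, for functions $a_i$, replaces $\eta_i$, $\omega_i$ and $s$ by $\eta_i+da_i$, $e^{-a_i}\omega_i$ and $s+a_1-a_2$. It thus multiplies $\Omega_c$ by $e^{-a_1}$ and leaves $\Omega_c\otimes\sigma_1$ unchanged.

\medskip
\noindent (2). A deck transformation $g$ preserves $\eta_i$ and $\omega_i$, and hence $ds$. So
$$g(x,y,s)=(x,y,s-\rho(g))$$
for a constant $\rho(g)$. This formula shows that $\rho$ is a homomorphism, and it is injective by Lemma \ref{lem:s}. Substitution gives $g^*\Omega_{c+\rho(g)}=\Omega_c$. Since also $g^*\eta_1=\eta_1$, condition \eqref{eq:map} holds with $h=0$.

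\medskip
\noindent (4). Write $\Gamma(\phi)(x)=(x,\phi(x),k(x))$. Substitution gives
\begin{equation}\label{eq:graph}
\Gamma(\phi)^*\Omega_c=0\iff\phi^*\omega_2=e^{k+c}\omega_1.
\end{equation}
Pulling back $ds$ gives $dk=\eta_1-\phi^*\eta_2$, so the functions $k+c$ are precisely the solutions $h$ of the second equation in \eqref{eq:map}. Hence $\phi$ is an LCS map exactly when \eqref{eq:graph} holds for some $c$. This $c$ is unique because $\omega_1\neq0$.

\medskip
\noindent (5). Normalize $s$ to vanish on $\Gamma(\Id)$, so that $\Omega_{\Gamma(\Id)}=\Omega_0$ and \eqref{eq:psi} holds. By (4), $\Omega_{\Gamma(\phi_t)}=\Omega_{m_t}$ for some $m_t\in\R$, and \eqref{eq:graph} with $k=-A_t$ says that $\phi_t^*\omega=e^{m_t-A_t}\omega$. Therefore
$$\psi_t^*\Omega_{m_t}=\omega_1-e^{-s+A_t(y)-m_t}\,e^{m_t-A_t(y)}\,\omega_2=\Omega_0.$$
Since $\psi_t^*\eta_1=\eta_1$, the map $\psi_t$ is an LCS symplectomorphism from $\Omega_0$ to $\Omega_{m_t}$.

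Now let $\phi_t$ be any isotopy generated by LCS vector fields $X_t$. Cartan's formula and $d\omega=-\eta\wedge\omega$ give
$$\scr{L}_{X_t}\omega=d_\eta\iota_{X_t}\omega-\eta(X_t)\,\omega=(\mu_t-\eta(X_t))\,\omega.$$
Solving $\frac{d}{dt}\phi_t^*\omega=(\mu_t-\eta(X_t)\circ\phi_t)\,\phi_t^*\omega$ at each point yields
\begin{equation}\label{eq:flow}
\phi_t^*\omega=e^{\int_0^t\mu_\tau\,d\tau-A_t}\,\omega.
\end{equation}
By \eqref{eq:graph} and (4), $\phi_t$ is an LCS map and $m_t=\int_0^t\mu_\tau\,d\tau$.

\medskip
\noindent (6). If $\iota_{X_t}\omega=-d_\eta H_t$, then $d_\eta\iota_{X_t}\omega=-d_\eta^2H_t=0$. So $X_t$ is an LCS vector field with $\mu_t=0$, and the preceding paragraph gives $\Omega_{\Gamma(\phi_t)}=\Omega_0$. The generator $Y_t$ of $\psi_t$ lifts $(0,X_t)$, so by \eqref{eq:leibniz}
$$\iota_{Y_t}\Omega_0=e^{-s}d_{\eta_2}\big(H_t(y)\big)=-d_{\eta_1}\big(-e^{-s}H_t(y)\big).$$
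Thus $\psi_t$ is LCS-Hamiltonian, with Hamiltonian $-e^{-s}H_t(y)$.
\end{proof}

\begin{rem}
By the computation in Section \ref{sec:gauge}, the maps $\sigma_1\mapsto e^{s+c}\sigma_2$ are all the isomorphisms $r_1^*E_1\to r_2^*E_2$ of flat oriented line bundles. Hence $\Xi$ is exactly the family of \cite[Definition 5.1]{CS}. Our action of $\R^+$ scales these isomorphisms. Scaling their inverses instead would reverse the sign of $\rho$ and of the exponent in (5).
\end{rem}

\begin{rem}
The torsor is also natural under LCS maps, as in \cite[Theorem 5.2]{CS}. Let $\phi_i\colon\scr{M}_i\to\scr{M}_i'$ have conformal factors $h_i$. The map $(\phi_1\times\phi_2)\circ r$ pulls $\eta_1'-\eta_2'$ back to $d(s-h_1+h_2)$. By \eqref{eq:lift} it has a lift $\psi\colon N\to N'$, and $s'\circ\psi=s-h_1+h_2-m$ for a constant $m$. Substitution gives $\psi^*\Omega'_{c+m}=e^{h_1}\Omega_c$, so $\psi$ is an LCS map with conformal factor $h_1$.
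\end{rem}

\section{Examples.}
\label{sec:examples}

\begin{ex}
For symplectic factors we may take $\eta_i=0$ and $s=0$. Then $N=M_1\times M_2$ and $\Omega_c=\omega_1-e^{-c}\omega_2$. The dilation $\phi_t(z)=e^{t/2}z$ of $\R^{2n}$ has $\mu_t=1$, and its graph is Lagrangian for $\Omega_t$. This confirms the sign in (5).
\end{ex}

\begin{ex}
Let $\alpha_i$ be a contact form on $Q_i$, and give $M_i=\R/\Z\times Q_i$ the LCS structure $\eta_i=d\theta_i$, $\omega_i=d_{\eta_i}\alpha_i$. Then $N$ is the hypersurface $s\equiv\theta_1-\theta_2\pmod{\Z}$ in $M_1\times M_2\times\R$. Eliminating $\theta_2$ identifies it with $\R/\Z\times(Q_1\times Q_2\times\R)$, and \eqref{eq:leibniz} gives
$$\Omega_c=d_{\eta_1}\big(\alpha_1-e^{-s-c}\alpha_2\big).$$
This is the conformal symplectisation of the contact product, as found in \cite[Section 6.1]{CS}. Here $s$ is the usual real coordinate of that product.
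\end{ex}

\end{document}
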